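\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label={\normalfont(\roman*)},itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainresult}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Abs}[1]{\partial_{\Omega}{#1}}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title[Duality theorems for undominating stars]{Duality theorems for undominating stars:\\ asymptotically optimal bounds and all cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bürger and Kurkofka proved that a connected graph $G$ has no undominating star attached to a vertex set $U$ if and only if $U$ lies in a tough subgraph of~$G$.
We show that every non-empty vertex set $U$ lies in a subgraph $H$ with the following property: for every set $X$ of $k$ vertices, all but at most $k^2/4+7k$ components of $H-X$ are traces of components of $G-X$ that meet~$U$.
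The same $H$ works for all cardinals $k$, finite or infinite, and the constant $1/4$ is best possible.

As a consequence we determine all pairs of infinite cardinals for which the tough subgraph theorem holds.
We also merge the two duality theorems of Bürger and Kurkofka, by finding a star-decomposition whose central part is itself tough and has the boundary of $U$ as its end space.
\end{abstract}

\maketitle

\section{Introduction}

\noindent By the star-comb lemma, every infinite vertex set $U$ in a connected graph $G$ has a star or a comb attached to it.
Here a \emph{star attached to} $U$ is a subdivision of an infinite star whose leaves lie in~$U$.
A \emph{comb attached to} $U$ consists of a ray $R$ and infinitely many disjoint $R$--$U$ paths, whose last vertices are its \emph{teeth}.
A star is \emph{undominating} if no comb in $G$ has infinitely many of its teeth among the leaves of the star.
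In a series of papers beginning with~\cite{BKI}, Bürger and Kurkofka describe the graphs in which stars or combs of a given kind are absent.

Undominating stars are the subject of~\cite{BKIV}.
A set $U$ is \emph{tough} in $G$ if, for every finite $X\subseteq V(G)$, only finitely many components of $G-X$ meet~$U$. A graph is \emph{tough} if its vertex set is tough in it.
A connected graph has no undominating star attached to $U$ precisely when $U$ is tough in it~\cite[Lemma~2.1]{BKIV}.
The first main theorem of~\cite{BKIV} says that every tough set lies in a tough subgraph.
The second places every tough set in the central part of a tame star-decomposition in which all critical vertex sets live in the parts of leaves.
Both proofs rest on the tree sets of Elm and Kurkofka~\cite{EK}.

The first theorem does not say how many components the subgraph can fall into, and it says nothing about deleting infinitely many vertices.
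We address both points at once.
Given a subgraph $H\subseteq G$ containing $U$ and a set $X\subseteq V(G)$, call a component of $H-X$ \emph{spurious} unless it has the form $H\cap C$ for a component $C$ of $G-X$ that meets~$U$.
Our first main result makes no toughness assumption:

\begin{mainresult}\label{main}
For every connected graph $G$ and every non-empty $U\subseteq V(G)$ there is a connected induced subgraph $H\subseteq G$ containing $U$ such that, for every $X\subseteq V(G)$, the number of spurious components of $H-X$ is at most
\[
\big\lfloor |X|^2/4\big\rfloor+7|X|\quad\text{if $X$ is finite,}\qquad\qquad |X|\quad\text{if $X$ is infinite.}
\]
\end{mainresult}

\noindent If $U$ is tough then so is $H$, which recovers \cite[Theorem~1]{BKIV}.
The bound is optimal up to its linear term: we shall see that every bound valid for all finite graphs is at least $\lfloor |X|^2/4\rfloor$.

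For infinite cardinals $\kappa$ and $\lambda$, call $U$ \emph{$(\kappa,\lambda)$-tough} in $G$ if fewer than $\lambda$ components of $G-X$ meet $U$ whenever $|X|<\kappa$.
A graph is \emph{$(\kappa,\lambda)$-tough} if its vertex set is.
The theorem of Bürger and Kurkofka is the case $\kappa=\lambda=\aleph_0$ of our second result, in which the cardinals may be singular.

\begin{mainresult}\label{cardinals}
The following are equivalent for infinite cardinals $\kappa$ and $\lambda$:
\begin{enumerate}
\item every $(\kappa,\lambda)$-tough vertex set of a connected graph lies in a $(\kappa,\lambda)$-tough subgraph;
\item $\kappa\le\lambda$.
\end{enumerate}
Moreover, for $\kappa\le\lambda$ the subgraph can be chosen independently of $\kappa$ and~$\lambda$.
\end{mainresult}

In~\cite{BKIV} the tough subgraph and the star-decomposition are constructed separately.
Our third result provides one structure that is both.

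\begin{mainresult}\label{stardec}
For every connected graph $G$ and every non-empty $U\subseteq V(G)$, exactly one of the following holds:
\begin{enumerate}
\item some star in $G$ attached to $U$ is undominating;
\item $G$ has a tame star-decomposition with connected adhesion sets, whose central part contains $U$ and induces a connected tough subgraph $H$, and in which all critical vertex sets live in the parts of leaves.
\end{enumerate}
In \emph{(ii)} we can further require that $H$ satisfies the bound of Theorem~\ref{main} for all finite~$X$, that the ends living in the central part are precisely those in $\Abs{U}$, and that the natural map $\Omega(H)\to\Omega(G)$ is a homeomorphism onto~$\Abs{U}$.
\end{mainresult}

\noindent Here $\Omega(G)$ is the end space of $G$, and $\Abs{U}$ is the set of ends in the closure of~$U$. The remaining terms are recalled in Section~\ref{sec:star}.

The closest work since~\cite{BKIV} that we know of concerns envelopes.
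Kurkofka and Pitz~\cite[Theorem~3.2]{KP} extend every vertex set $U$ to a connected set $U^*$ with $\Abs{U^*}=\Abs{U}$ such that all components of $G-U^*$ have finite neighbourhoods.
Koloschin, Krill and Pitz~\cite[Section~5]{KKP} extend such envelopes further to end-faithful subgraphs.
So a central part with the right ends was already available. These theorems give no bound on its spurious components, and Theorem~\ref{stardec} shows that their conclusions are compatible with the asymptotically optimal one.

Our main construction is a transfinite depth-first search. It is in the tradition of Jung's normal trees~\cite{Jung}, the normal partition trees of Brochet and Diestel~\cite{BD}, and their variants in~\cite{KP,LP}.
The work lies in choosing the paths to be added to the search tree. They must restore enough connectivity, while their pairs of endvertices must form a triangle-free graph up to a sparse set of exceptions. Mantel's theorem then yields the constant~$1/4$.

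We prove Theorems~\ref{main} and~\ref{cardinals} and the lower bound in Section~\ref{sec:tough}, and Theorem~\ref{stardec} in Section~\ref{sec:star}.
Section~\ref{sec:overview} collects the results and records what remains open.
Our notation follows~\cite{Diestel}. For a subgraph $C\subseteq G$, the set $N(C)$ consists of the vertices of $G-C$ with a neighbour in~$C$. `Almost all' means `all but finitely many'.

\section{Tough subgraphs}\label{sec:tough}

\noindent Let $G$ be a connected graph and let $U\subseteq V(G)$ be non-empty.
We obtain Theorem~\ref{main} from two constructions. The first is short, and it settles the case of infinite~$X$.

\begin{lemma}\label{greedy}
There is a connected induced subgraph $G'\subseteq G$ containing $U$ such that, for every $X\subseteq V(G)$,
\begin{enumerate}
\item all but at most $2|X|$ components of $G'-X$ have the form $G'\cap C$ for a component $C$ of $G-X$;
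\item at most $\binom{|X|}{2}+2|X|$ components of $G'-X$ avoid $U$.
\end{enumerate}
\end{lemma}

\noindent The second achieves the right constant for finite $X$ and loses nothing for infinite~$X$.

\begin{theorem}\label{technical}
There is a connected induced subgraph $H\subseteq G$ containing $U$ such that, for every $X\subseteq V(G)$,
\begin{enumerate}
\item if $X$ is finite, then $H-X$ has at most $\lfloor|X|^2/4\rfloor+5|X|$ spurious components;
\item if $X$ is infinite, then all but at most $|X|$ components of $H-X$ have the form $H\cap C$ for a component $C$ of $G-X$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $G'$ from Lemma~\ref{greedy}, and obtain $H$ by applying Theorem~\ref{technical} to $G'$ and~$U$.
If $X$ is finite, then all but $\lfloor|X|^2/4\rfloor+5|X|$ components of $H-X$ have the form $H\cap C'$ for a component $C'$ of $G'-X$ meeting $U$, and at most $2|X|$ of these $C'$ are spurious.
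If $X$ is infinite, then all but $|X|$ components of $H-X$ have the form $H\cap C'$ for a component $C'$ of $G'-X$, whether or not $X\cap V(G')$ is finite. At most $|X|$ of these $C'$ are spurious.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cardinals}]
Let $\kappa\le\lambda$, let $U\neq\emptyset$ be $(\kappa,\lambda)$-tough in $G$, and take $H$ from Theorem~\ref{main}.
If $|X|<\kappa$, then $H-X$ has fewer than $\kappa$ spurious components and fewer than $\lambda$ others. So $H$ is $(\kappa,\lambda)$-tough.

For $\kappa>\lambda$, obtain $G$ from the complete graph on a set $U$ of size $\kappa$ by subdividing every edge once.
If $|X|<\kappa$, only one component of $G-X$ meets~$U$.
A subgraph $H$ that contains $U$ and has fewer than $\lambda$ components contains at least $\lambda$ subdividing vertices.
Deleting the neighbours of $\lambda$ of them, fewer than $\kappa$ vertices in total, leaves at least $\lambda$ components. So $H$ is not $(\kappa,\lambda)$-tough.
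\end{proof}

Before giving the two constructions, we show that the constant $1/4$ cannot be lowered, even if we only compare numbers of components.
Write $c(G)$ for the number of components of $G$, and $c_U(G)$ for the number of those that meet~$U$.

\begin{proposition}\label{lower}
Let $h\colon\N\to\N$. Suppose that every non-empty vertex set $U$ of a finite connected graph $G$ lies in a subgraph $H$ with $c(H-X)\le c_U(G-X)+h(|X|)$ for all $X\subseteq V(H)$.
Then $h(k)\ge\lfloor k^2/4\rfloor$ for all~$k$.
\end{proposition}

\begin{proof}
Given $k\ge2$, let $a=\lceil k/2\rceil$ and $b=\lfloor k/2\rfloor$.
Take the complete bipartite graph with classes $A$ and $B$ of sizes $a$ and $a\,h(a-1)+b$, and subdivide every edge once to obtain~$G$.
Let $U=A\cup B$, and let $H$ be as in the assumption.

For $v\in A$, the graph $G-(A\setminus\{v\})$ is connected.
If $u\in B$ and the subdivided edge $uv$ is not included in $H$, then $u$ is the only vertex of $U$ in its component of $H-(A\setminus\{v\})$.
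For each $v$ this happens for at most $h(a-1)$ vertices~$u$.
Hence there is a set $B'\subseteq B$ of size $b$ such that $H$ includes all subdivided $A$--$B'$ edges.
For $X=A\cup B'$, the graph $H-X$ has $ab$ isolated vertices outside $U$, in addition to at least $c_U(G-X)$ components meeting~$U$. Thus $h(k)\ge ab$.
\end{proof}

Like the proof in~\cite{BKIV}, our first construction adds at most one path for each pair of vertices.
Here, however, the inner vertices of these paths may become endvertices of later ones. This makes tree sets unnecessary.

\begin{proof}[Proof of Lemma~\ref{greedy}]
We grow a set $W$ by transfinite recursion, starting with $W=U$ and taking unions at limits.
As long as possible, choose a $W$-path that has an inner vertex and whose pair of endvertices differs from that of every path chosen before, and add its vertices to~$W$.
Let $G'=G[W]$ for the final set~$W$.
The interiors of the chosen paths partition $W\setminus U$.

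(i) Let $Y$ consist of the endvertices of the chosen paths with an inner vertex in~$X$. Then $|Y|\le2|X|$.
Let $K$ be a component of $G'-X$ avoiding $Y$, and let $C\supseteq K$ be a component of $G-X$.
If $K\ne G'\cap C$, then $C$ contains a $W$-path from some $x\in K$ to some $y\notin K$.
This path has an inner vertex, so some $x$--$y$ path was chosen before the recursion ended.
The chosen path avoids $X$ as $x\notin Y$, which contradicts $y\notin K$.
This proves (i), and the case $X=\emptyset$ shows that $G'$ is connected.

(ii) Let $K$ be a component of $G'-X$ avoiding $U$, and consider the first chosen path whose interior $Q$ meets~$K$. Its endvertices lie outside~$K$.
If $Q$ avoids $X$, then $Q\subseteq K$ and both endvertices lie in~$X$. This accounts for at most $\binom{|X|}2$ components.
Otherwise $K$ includes a component of $Q-X$, and the disjoint paths $Q$ that meet $X$ yield at most $2|X|$ such components in total.
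\end{proof}

The proof of Theorem~\ref{technical} occupies the remainder of this section.
The construction above is too wasteful for it: in a subdivided complete graph with $U$ the set of branch vertices, it takes every path.
For finite graphs there is a simple remedy. Take a depth-first search tree containing $U$, and join each vertex $y$ only to the last places in the tree that it can reach.
These places are pairwise incomparable, so the new connections form no triangle.
In an infinite graph there may be no last places, and the search may have to pass through limit stages. We begin with a bookkeeping lemma for those stages.

Fix an uncountable cardinal $\theta>|G|$. All ordinals below are smaller than~$\theta$, and $0$ is not a limit.
If $\eta=\delta+n$ with $n\in\N$ and $\delta$ a limit or zero, the \emph{residue} of $\eta$ is $n$ modulo~$3$.
For a limit $\beta$ let $I_\beta$ be the interval $[\beta,\beta+\cf\beta)$.

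\begin{lemma}\label{ordinals}\leavevmode
\begin{enumerate}
\item If $\beta<\beta'$ are limits with $\beta'\in I_\beta$, then $\cf\beta'<\cf\beta$ and $I_{\beta'}\subseteq I_\beta$. In particular, every ordinal lies in only finitely many intervals~$I_\beta$.
\item There is a map $\sigma\colon\theta\to\theta$ such that for every limit $\beta$ and every $\gamma<\beta$, some $\eta\in I_\beta$ of residue $2$ satisfies $\gamma\le\sigma(\eta)<\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\beta'=\beta+\xi$ with $0<\xi<\cf\beta$. Then $\cf\beta'=\cf\xi\le\xi$ and $\xi+\cf\xi<\cf\beta$.
If an ordinal lies in $I_{\beta_0},I_{\beta_1},\ldots$ with $\beta_0<\beta_1<\cdots$, then the cofinalities of the $\beta_i$ decrease strictly, so the sequence is finite.

(ii) For every limit $\beta$ fix an increasing cofinal map $f_\beta\colon I_\beta\to\beta$.
For every limit $\delta$, divide the ordinals of residue $2$ in $[\delta,\delta+\omega)$ into infinite classes, one for each of the finitely many $\beta$ with $\delta\in I_\beta$. Let $\sigma$ agree with $f_\beta$ on the class for~$\beta$, and define it arbitrarily elsewhere.
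Then $\sigma$ agrees with each $f_\beta$ on a cofinal subset of $I_\beta$ consisting of ordinals of residue~$2$.
\end{proof}

Next we perform the search.
By recursion on $\eta$ we define the \emph{regions of height}~$\eta$, and for every region $C$ a finite path $P_C\subseteq C$, possibly trivial. The vertices of $P_C$ are given the height of~$C$.
Let $S_\eta$ be the set of vertices of height less than~$\eta$.
The regions of height $\eta$ are those components of $G-S_\eta$ that meet $U$ or have infinite neighbourhood.
In particular, $G$ is the only region of height~$0$.

A component that is not a region is never touched again. Hence a region $C$ of height $\eta$ is properly included in exactly one region of each smaller height. These regions are its \emph{ancestors}, and their paths cover~$N(C)$.
Any two regions are nested or disjoint.
We call $C$ a \emph{successor} or a \emph{limit} if $\eta$ is one.
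A successor $C$ is a \emph{child} of its smallest ancestor $C^-$, its \emph{parent}. It is then a component of $C^--P_{C^-}$.

If $C$ is a successor, we let $P_C$ start at a vertex with a neighbour on~$P_{C^-}$.
The last vertex of $P_C$ is chosen as follows, where $\eta=\delta+n$ as above.
\begin{enumerate}[label={\normalfont(P\arabic*)},start=0]
\item\label{P0} If $\eta$ has residue $0$ and $C$ meets $U$, then $P_C$ ends in~$U$.
\item\label{P1} If $\eta$ has residue $1$ and $N(C)$ is infinite, pick a vertex of $N(C)\cap S_\delta$ that this rule has not picked for any ancestor of height at least $\delta$, and let $P_C$ end at a neighbour of it. This is possible since $N(C)\setminus S_\delta$ is finite.
\item\label{P2} If $\eta$ has residue $2$ and $N(C)$ has vertices of height at least $\sigma(\eta)$, pick one of least height among them, and let $P_C$ end at a neighbour of it.
\end{enumerate}
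All choices not specified are arbitrary.

The recursion stops when there are no more regions. Let $S$ be the set of all vertices on the paths $P_C$, and call the components of $G-S$ \emph{pockets}.
Pockets avoid $U$ and have finite non-empty neighbourhoods. In particular $U\subseteq S$.
If a neighbour of greatest height of a pocket $D$ lies on $P_C$, then $D$ is a component of $C-P_C$, and we assign $D$ to~$C$.
The \emph{bag} $V_C$ consists of the vertices of $P_C$ and of the pockets assigned to~$C$.
The bags are connected and partition $V(G)$, and $V(C)$ is the union of the bags of all regions $C'\subseteq C$.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item If $C$ is a limit region of height $\beta$, then the heights of the vertices in $N(C)$ are cofinal in~$\beta$. In particular, $N(C)$ is infinite.
\item Let $C_0,C_1,\ldots$ be an infinite sequence of regions with infinite neighbourhoods, each a child of the previous one. Then infinitely many vertices of $N(C_0)$ have a neighbour on $\bigcup_iP_{C_i}$.
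\end{enumerate}
\end{lemma}

\begin{proof}
If $N(C)\subseteq S_\gamma$ with $\gamma<\beta$, then $C$ is a component of $G-S_\gamma$ and so equals its ancestor of height $\gamma$, which is impossible.
Assertion (ii) follows from~\ref{P1}.
\end{proof}

The \emph{vicinity} of a region $C$ of height $\eta$ consists of the regions $C'\subseteq C$ of height less than $\eta+\omega$.
If $C$ is a limit, its \emph{zone} consists of the regions $C'\subseteq C$ with height in~$I_\eta$.
Every region lies in the vicinities of only finitely many regions, at most one of which is a limit. By Lemma~\ref{ordinals}~(i) it also lies in only finitely many zones.

We now decide which connections to add.
A \emph{request} is a pair $(y,C)$ where $C$ is a region and $y\in N(C)$. It is an \emph{offer} if $y$ has a neighbour in~$V_C$.
An offer $(y,C')$ \emph{serves} the request $(y,C)$ if $C'\subseteq C$. Every request is served by some offer.

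\begin{lemma}\label{links}
We can select two sets of offers, the \emph{cheap links} and the \emph{expensive links}, and for each cheap link $(y,C)$ a region $C_0\supseteq C$ with $y\in N(C_0)$, its \emph{source}, so that the following hold.
\begin{enumerate}[label={\normalfont(L\arabic*)}]
\item\label{L1} For every region $C$ there is at most one cheap link of the form $(y,C)$.
\item\label{L2} If $(y,C)$ and $(y,C')$ are distinct expensive links, then $C$ and $C'$ are disjoint.
\item\label{L3} Every request $(y,C)$ is served by at most one cheap link whose source includes~$C$.
\item\label{L4} A request $(y,C)$ is served by some link in each of these cases:
\begin{enumerate}[label={\normalfont(\alph*)}]
\item $y$ has no neighbour in any child of $C$;
\item $N(C)$ is finite;
\item $C$ is a limit, and its zone contains all regions $C'\subseteq C$ with $y\in N(C')$;
\item no cheap link $(y',C')$ with $C'\subseteq C$ has an ancestor of $C$ as its source.
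\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Treat the requests in a well-order along which the heights of their regions never decrease.
If $(y,C)$ is already served by a cheap link, do nothing.
Otherwise look for an offer $(y,C')$ serving it such that $C'$ does not yet occur in a cheap link.
If there is one, make it a cheap link with source~$C$. If there is none, say that $(y,C)$ \emph{fails}.
Clearly \ref{L1} holds.
If two cheap links violated \ref{L3}, the earlier one would serve the request that gave rise to the later one. So \ref{L3} holds too.
The order in which we treated the requests also ensures the following.
\begin{equation}\label{fail}
\parbox{.86\textwidth}{\emph{If $(y,C)$ fails and the offer $(y,C')$ serves it, then there is a cheap link $(y',C')$ whose source includes $C$.}}
\end{equation}

Fix $y$. Call a region $C$ with $y\in N(C)$ \emph{urgent} for $y$ if $(y,C)$ satisfies (a), or satisfies (c), or fails while no request $(y,C_0)$ with $C_0\supsetneq C$ fails.
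No two distinct urgent regions of the first kind are nested, and the same is true for the third kind.
Along a strictly decreasing sequence of urgent regions of the second kind, the cofinalities of the heights decrease strictly, by Lemma~\ref{ordinals}~(i).
So there is no infinite strictly decreasing sequence of urgent regions, and every urgent region includes a minimal one.
For each minimal urgent region $C$, choose one offer serving $(y,C)$ and make it an expensive link. Do this for all~$y$.
The minimal urgent regions for $y$ are pairwise disjoint, which gives~\ref{L2}.
Moreover, $(y,C)$ is served by a link whenever $C$ is urgent for $y$. This gives \ref{L4} in cases (a) and~(c).

In cases (b) and (d) we may assume that $(y,C)$ fails.
For (b), note that the vertices $y'$ in \eqref{fail} lie in $N(C)$, and by \ref{L3} they are distinct for distinct~$C'$.
Hence only finitely many offers $(y,C')$ serve $(y,C)$.
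One with $C'$ minimal satisfies~(a), so it is served by a link, and this link also serves $(y,C)$.
For (d), let $(y,C')$ be an offer serving $(y,C)$.
If some request $(y,C_0)$ with $C_0\supsetneq C$ failed, then \eqref{fail} would yield a cheap link $(y',C')$ whose source includes $C_0$, contrary to~(d).
So $C$ is urgent for~$y$.
\end{proof}

We can now define $H$.
For every region $C$ we build a tree $T_C\subseteq G[V_C]$, starting with $P_C$ and treating the links $(y,C)$ in some well-order.
If $y$ has no neighbour in the tree built so far, we add a path in $G[V_C]$ that starts at a neighbour of $y$ and meets this tree only in its last vertex~$w$.
This path without $w$ is an \emph{ear}, with \emph{foot} $y$ and \emph{head}~$w$.
Thus $V(T_C)$ is partitioned into $P_C$ and the ears, which come in a well-order beginning with~$P_C$. Distinct ears of $T_C$ have distinct feet.
Let
\[
H:=G\Big[\bigcup\nolimits_C V(T_C)\Big].
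\]
Then $U\subseteq S\subseteq V(H)$, and $y$ has a neighbour in $T_C$ for every link $(y,C)$.

For a limit region $B$, let $H_B$ be the subgraph of $H$ induced by the trees $T_C$ with $C$ in the zone of~$B$.

\begin{lemma}\label{zone}
Let $B$ be a limit region of height~$\beta$. Then $H_B$ is connected, and the heights of its neighbours in $N(B)$ are cofinal in~$\beta$.
\end{lemma}

\begin{proof}
We prove the second assertion first.
Given $\gamma<\beta$, choose $\eta\in I_\beta$ of residue $2$ with $\gamma\le\sigma(\eta)<\beta$. By Lemma~\ref{basic}~(i) there is a vertex $y\in N(B)$ of height at least~$\sigma(\eta)$.
If the zone of $B$ contains all regions $C\subseteq B$ with $y\in N(C)$, then $y$ has a neighbour in $H_B$ by \ref{L4}~(c).
Otherwise some such region has height greater than~$\eta$, and its ancestor $C$ of height $\eta$ lies in the zone and satisfies $y\in N(C)$.
By \ref{P2}, the path $P_C$ has a neighbour whose height lies between $\sigma(\eta)$ and the height of~$y$. This neighbour is in~$N(B)$, as required.

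For the first assertion we use induction on $\cf\beta$.
Consider a region $C\neq B$ in the zone of~$B$.
If $C$ is a successor, then $T_C$ sends an edge to~$T_{C^-}$.
If $C$ is a limit, then $H_C\subseteq H_B$ and $H_C$ is connected, by Lemma~\ref{ordinals}~(i) and the induction hypothesis. Moreover, $H_C$ has a neighbour in $N(C)$ of height at least~$\beta$.
In both cases $H_B$ contains a path from $T_C$ to a tree $T_{C'}$ with $C\subsetneq C'\subseteq B$.
Since heights cannot decrease forever, repeating this step leads to~$T_B$.
\end{proof}

\begin{corollary}\label{cone}
Every region $C$ has the following properties.
\begin{enumerate}
\item $H\cap C$ is connected. In particular, $H$ is connected.
\item For every ancestor $C_0$ of $C$ there is a region $C_1$ with $C\subsetneq C_1\subseteq C_0$ such that $H\cap C$ has a neighbour on~$P_{C_1}$.
\item If $N(C)$ is finite, then every vertex of $N(C)$ has a neighbour in $H\cap C$.
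\end{enumerate}
\end{corollary}

\begin{proof}
As all the graphs $H_B$ are connected, the descent at the end of the previous proof leads from every $T_{C'}$ with $C'\subseteq C$ to $T_C$ within $H\cap C$. This gives~(i).
For~(ii), take the parent if $C$ is a successor, and use Lemma~\ref{zone} if it is a limit.
Assertion (iii) follows from \ref{L4}~(b).
\end{proof}

Given $X\subseteq V(G)$, call a region \emph{hit} if its bag meets~$X$. At most $|X|$ regions are hit.
Call a region \emph{close} to $X$ if its vicinity contains a hit region. If $X$ is finite, then only finitely many regions are close to~$X$.
If $C$ is not close to $X$, then the trees of all regions in its vicinity lie in one component of $H-X$.

\begin{lemma}\label{vicinity}
Let $X$ be finite, and let $C$ be a region with infinite neighbourhood that is not close to~$X$.
Then the component $K$ of $H-X$ including $T_C$ contains infinitely many vertices of~$N(C)$.
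\end{lemma}

\begin{proof}
Choose a maximal sequence $C=C_0,C_1,\ldots$ of regions with infinite neighbourhoods, each a child of the previous one. All the trees $T_{C_i}$ lie in~$K$.
If the sequence is infinite, we are done by Lemma~\ref{basic}~(ii).

Suppose that it ends with $C_m$. All children of $C_m$ have finite neighbourhoods, and only finitely many of them meet~$X$.
So almost all of the infinitely many vertices $y\in N(C_m)$ lie in $N(C)\setminus X$ and have no neighbour in a child of $C_m$ that meets~$X$.
Each such $y$ lies in~$K$. Indeed, if $y$ has a neighbour in a child $C'$ of $C_m$, then $H\cap C'$ avoids $X$ and joins $y$ to $P_{C_m}$, by Corollary~\ref{cone}. If not, then $(y,C_m)$ is a link by \ref{L4}~(a).
\end{proof}

With this preparation we can count the components of $H-X$.

\begin{proof}[Proof of Theorem~\ref{technical}]
Let $X\subseteq V(G)$ and $k=|X|$.
For a component $K$ of $H-X$, let $C$ be a region of least height $\eta$ whose tree $T_C$ meets~$K$.
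Then $K$ avoids $S_\eta$, so $K\subseteq C$. Since $N(C)\subseteq V(H)$,
\begin{equation}\label{inX}
\text{\emph{every vertex of $N(C)$ with a neighbour in $K$ lies in $X$.}}
\end{equation}
Let $Q$ be the first path among $P_C$ and the ears of $T_C$ that meets~$K$. We distinguish four types of components.

\smallskip
\emph{Type 1: $Q$ meets $X$.}
Then $K$ includes a component of $Q-X$. The paths $P_C$ and the ears are pairwise disjoint, so there are at most $2k$ components of this type.

\smallskip
\emph{Type 2: $Q$ is an ear avoiding $X$.}
Then $Q\subseteq K$. The foot $y$ of $Q$ lies in $X$ by~\eqref{inX}, and its head $w$ lies in $X$ by the choice of~$Q$.
The pair $\{y,w\}$ determines $Q$, because $w$ lies in the bag of $C$ while $y$ lies in the bag of an ancestor of~$C$. So for infinite $k$ there are at most $k$ components of this type.

Let $k$ be finite. As $C$ is hit, \ref{L1} shows that at most $k$ of these ears come from cheap links.
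The pairs $\{y,w\}$ of the other ears are the edges of a graph on~$X$.
Suppose that this graph has a triangle. Its vertices lie in the bags of three regions $C''\subsetneq C'\subsetneq C_0$. If $y$ is the one in $V_{C_0}$, then $(y,C')$ and $(y,C'')$ are expensive links, contradicting~\ref{L2}.
By Mantel's theorem~\cite{Mantel}, a triangle-free graph on $k$ vertices has at most $\lfloor k^2/4\rfloor$ edges.
So there are at most $\lfloor k^2/4\rfloor+k$ components of this type.

\smallskip
\emph{Type 3: $Q=P_C$ avoids $X$, but $C$ meets $X$.}
Here $C$ determines $K$, so we count the regions~$C$.
If $C$ is a successor, its parent is hit by~\eqref{inX}.
To every non-limit $C$ of this type assign a hit region $C^*\subseteq C$ of least height.
If two such regions $C\subsetneq C'$ were assigned the same $C^*$, the parent of $C$ would contradict the choice made for~$C'$.
So at most $k$ of the regions $C$ are non-limits.

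We claim that at most $k$ are limits.
If $k$ is finite, then each such limit is close to $X$ by Lemma~\ref{vicinity}, since $K\subseteq C$. The claim follows, as every hit region lies in the vicinity of at most one limit.
If $k$ is infinite, then at most $k$ limits have a hit region in their zone.
For each other limit $C$ of this type we have $H_C\subseteq K$. By Lemma~\ref{zone} and~\eqref{inX}, the height of $C$ is then the supremum of an initial segment of the set of heights of vertices in $X\cap S$.
There are at most $k$ such suprema, and at most $k$ regions of any given height meet~$X$. This proves the claim.

Hence there are at most $2k$ components of this type.

\smallskip
\emph{Type 4: $C$ avoids $X$.}
Then $K=H\cap C$ by Corollary~\ref{cone}~(i).
If $k$ is finite, then $N(C)$ is finite by Lemma~\ref{vicinity}. So the region $C$ meets $U$, and $N(C)\subseteq X$ by Corollary~\ref{cone}~(iii) and~\eqref{inX}.
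Thus $C$ is a component of $G-X$, and $K$ is not spurious. Adding up the bounds for the first three types proves~(i).

Now let $k$ be infinite.
If $C$ satisfies the condition in \ref{L4}~(d), then every vertex of $N(C)$ has a neighbour in $K$, and again $C$ is a component of $G-X$.
Otherwise there is a cheap link $(y,C')$ with $C'\subseteq C$ whose source $C_0$ is an ancestor of~$C$.
By Corollary~\ref{cone}~(ii), $K$ has a neighbour $t$ on a path $P_{C_1}$ with $C\subsetneq C_1\subseteq C_0$.
Both $y$ and $t$ lie in $X$ by~\eqref{inX}.
The pair $(y,t)$ determines $K$: the vertex $t$ determines~$C_1$, by \ref{L3} the link $(y,C')$ is the only cheap link that serves $(y,C_1)$ and whose source includes $C_1$, and $K\supseteq T_{C'}$.
So this case occurs for at most $k^2=k$ components, which proves~(ii).
\end{proof}

\section{Star-decompositions}\label{sec:star}

\noindent This section is devoted to Theorem~\ref{stardec}. We first recall some terms from~\cite{BKI,BKIV}.
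A finite set $X\subseteq V(G)$ is \emph{critical} if infinitely many components of $G-X$ have neighbourhood exactly~$X$.
A separation with finite separator $X$ is \emph{tame} if there is no $Y\subseteq X$ such that each of its sides includes infinitely many components of $G-X$ with neighbourhood exactly~$Y$.
A \emph{tame star-decomposition} is a tree-decomposition whose tree is a star and whose separations are of finite order and tame.
A critical set $X$ \emph{lives} in the part of a leaf if this part includes $X$ and almost all components of $G-X$ with neighbourhood~$X$.
An end \emph{lives} in the part of a leaf if it has a ray there, and in the central part if there is no such leaf.

For an end $\varepsilon$ and a finite set $X$, let $C_G(X,\varepsilon)$ be the component of $G-X$ containing a ray of~$\varepsilon$.
For a vertex set or subgraph $M$, we have $\varepsilon\in\Abs{M}$ if $C_G(X,\varepsilon)$ meets $M$ for all finite~$X$.

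We derive Theorem~\ref{stardec} from the following technical theorem, whose proof we postpone.

\begin{theorem}\label{envelope}
The subgraph $H\subseteq G$ constructed for Theorem~\ref{technical} has the following further properties:
\begin{enumerate}
\item every component of $G-H$ has finite neighbourhood;
\item $\Abs{H}=\Abs{U}$;
\item the natural map $\iota\colon\Omega(H)\to\Omega(G)$ is a homeomorphism onto~$\Abs{H}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{stardec}]
By \cite[Lemma~2.1]{BKIV}, assertion (i) fails if and only if $U$ is tough in~$G$. Clearly (ii) implies that $U$ is tough.
Conversely, let $U$ be tough, and let $H$ be as in Theorems~\ref{technical} and~\ref{envelope}. Then $H$ is connected and tough, and it satisfies the required bound.

For each set $Y$ that is the neighbourhood of a component of $G-H$, let $\mathcal C_Y$ consist of all components of $G-H$ with this neighbourhood. Extend the finite set $Y$ to a finite set $Y^+$ that is connected in~$H$.
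Take $V(H)$ as the central part, and for every such $Y$ a leaf whose part consists of $Y^+$ and the vertices of the components in~$\mathcal C_Y$.
This is a star-decomposition with connected adhesion sets~$Y^+$.
A component of $G-Y^+$ with neighbourhood $Y$ either lies in $\mathcal C_Y$ or meets $H$, and only finitely many meet the tough graph~$H$. So the decomposition is tame.

Let $X$ be critical. Almost all components of $G-X$ with neighbourhood $X$ avoid~$H$.
If $X\subseteq V(H)$, these belong to $\mathcal C_X$.
Otherwise some component $D$ of $G-H$ meets $X$. Then they all lie in $D$, and $X\subseteq V(D)\cup N(D)$.
In both cases $X$ lives in the part of a leaf.

Finally, an end lives in the part of a leaf if and only if it has a ray in $G-H$. By Theorem~\ref{envelope}~(i), this happens if and only if it is not in $\Abs{H}$.
So the assertions about ends follow from Theorem~\ref{envelope}~(ii) and~(iii).
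\end{proof}

We need two lemmas for the proof of Theorem~\ref{envelope}. We keep the notation of Section~\ref{sec:tough}, and write $A_C:=N(C)\cup V(T_C)$ for every region~$C$.

\begin{lemma}\label{concentrated}
For every finite $X\subseteq V(G)$ and every region $C$ with $A_C$ infinite, one component of $H-X$ contains almost all vertices of~$A_C$.
\end{lemma}

\begin{proof}
The ears of $T_C$ are finite and have distinct feet in $N(C)$, and almost all of them avoid~$X$.
So it suffices to show that if $N(C)$ is infinite, then one component of $H-X$ contains almost all of it.
We use induction on the height $\beta$ of~$C$. If $C$ is a successor, then $N(C)\setminus N(C^-)$ is finite and we are done.

Let $C$ be a limit, and let $C_\xi$ be its ancestor of height $\xi<\beta$.
Only finitely many $C_\xi$ are hit or are limits with a hit region in their zone. Choose $\gamma<\beta$ greater than the heights of all these.
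By Lemma~\ref{zone} and induction on $\xi$, the trees $T_{C_\xi}$ with $\gamma\le\xi<\beta$ all lie in one component $K$ of $H-X$.
Thus $N(C)\setminus S_\gamma\subseteq K$, and we may assume that $N(C)\cap S_\gamma$ is infinite.
This set is included in $N(C_{\gamma+n})$ for all $n\in\N$. By Lemma~\ref{basic}~(ii), therefore, $K$ contains infinitely many vertices of $N(C_\gamma)$.
By the induction hypothesis it contains almost all of them, and hence almost all of~$N(C)$.
\end{proof}

\begin{lemma}\label{faithful}
For every finite $X\subseteq V(G)$ there is a finite $X'\supseteq X$ such that any two vertices of $H$ in the same component of $G-X'$ lie in the same component of $H-X$.
\end{lemma}

\begin{proof}
Only finitely many regions are close to $X$, and each has only finitely many children meeting~$X$.
By Lemma~\ref{concentrated} we can choose a finite $X'\supseteq X$ such that for every region $C$ close to $X$, the set $A_C\setminus X'$ meets at most one component of $H-X$, and $X'$ includes $N(C')$ for every child $C'$ of $C$ that meets $X$ and has finite neighbourhood.

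We show by induction on the height that if $C$ is not close to $X$, then the component $K$ of $H-X$ including $T_C$ also includes $N(C)\setminus X'$.

Suppose first that $N(C)$ is infinite. By Lemma~\ref{vicinity}, $K$ meets $N(C)\setminus X'$.
Any two vertices of $N(C)\setminus X'$ lie in $A_{C'}\setminus X'$ for some ancestor $C'$ of $C$, namely the smallest one whose path contains one of them.
So they lie in the same component of $H-X$, by the choice of $X'$ or by the induction hypothesis. Hence $N(C)\setminus X'\subseteq K$.

Now let $N(C)$ be finite and non-empty, so that $C$ is a successor.
If $C$ avoids $X$, we are done by Corollary~\ref{cone}.
If $C$ meets $X$ and $C^-$ is close to $X$, then $N(C)\subseteq X'$.
If $C^-$ is not close to $X$, then $T_{C^-}\subseteq K$, and we apply the induction hypothesis, using $N(C)\subseteq A_{C^-}$. This completes the induction.

Thus, for every region $C$, the set $A_C\setminus X'$ meets at most one component of $H-X$.
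The interior of an $H$-path in $G$ lies in a pocket, and if this pocket is assigned to~$C$, then both endvertices lie in~$A_C$.
The lemma follows, as every path in $G-X'$ between vertices of $H$ is composed of edges of $H$ and $H$-paths.
\end{proof}

We shall also use a theorem of Diestel and Kühn~\cite[Theorem~2.2]{DK}. It says that if $f$ assigns to every finite $X\subseteq V(H)$ a component of $H-X$, with $f(Y)\subseteq f(X)$ whenever $X\subseteq Y$, then $H$ has an end $\varepsilon$ with $f(X)=C_H(X,\varepsilon)$ for all~$X$.

\begin{proof}[Proof of Theorem~\ref{envelope}]
(i) A component of $G-H$ lies in some pocket $D$, and its neighbours lie in $N(D)$ or on ears in~$D$. These ears have distinct feet in the finite set $N(D)$, so there are only finitely many of them.

(ii) Let $X$ be finite, and let $Z$ be a component of $G-X$ avoiding~$U$. It suffices to show that $H\cap Z$ is finite.
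We claim that every region $C$ whose tree meets $Z$ is close to~$X$.
Take a counterexample $C$ of least height. The component $K$ of $H-X$ including $T_C$ lies in $Z$, and it includes the trees of all regions in the vicinity of~$C$.
If $N(C)$ is infinite, then by Lemma~\ref{vicinity} the paths of infinitely many ancestors of $C$ meet~$Z$. These ancestors are all close to $X$, which is impossible.
So $N(C)$ is finite, and $C$ contains a vertex $u\in U$.
As $u$ lies neither in $K$ nor in a pocket, it lies in a child of $C$, in a child of that child, and so on.
By~\ref{P0}, the path of one of these regions ends in~$U$. This contradicts $K\subseteq Z$ and proves the claim.

Hence only finitely many trees $T_C$ meet $Z$, and $S\cap V(Z)$ is finite.
Every ear meeting $Z$ either meets $X$ or has its foot in the finite set $X\cup(S\cap V(Z))$. So only finitely many ears meet $Z$, and $H\cap Z$ is finite.

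(iii) The map $\iota$ is continuous and has its image in $\Abs{H}$, as it does for any subgraph.
For each finite $X$ fix $X'$ as in Lemma~\ref{faithful}.
If two ends $\varepsilon_1,\varepsilon_2$ of $H$ satisfy $C_G(X',\iota(\varepsilon_1))=C_G(X',\iota(\varepsilon_2))$, then $C_H(X,\varepsilon_1)=C_H(X,\varepsilon_2)$.
So $\iota$ is injective and its inverse is continuous.

Let $\varepsilon\in\Abs{H}$. For finite $X\subseteq V(H)$, let $f(X)$ be the component of $H-X$ including the non-empty graph $H\cap C_G(X',\varepsilon)$.
If $X\subseteq Y$, then $f(X)$ and $f(Y)$ both include the non-empty graph $H\cap C_G(X'\cup Y',\varepsilon)$, so $f(Y)\subseteq f(X)$.
Let $\varepsilon_0$ be the end of $H$ given by the theorem of Diestel and Kühn.
For finite $Y\subseteq V(G)$ and $X=Y\cap V(H)$, the connected graph $f(X)$ avoids $Y$ and meets $C_G(X'\cup Y,\varepsilon)$, so it lies in $C_G(Y,\varepsilon)$.
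Therefore $\iota(\varepsilon_0)=\varepsilon$.
\end{proof}

\section{Overview of the results}\label{sec:overview}

\noindent The following table compares our results with those of~\cite{BKIV}.

\medskip
\begin{center}
\begin{tabular}{r|c|c}
 & \cite{BKIV} & this paper\\
\hline
vertex sets $U$ & tough & arbitrary\\
spurious components, $|X|=k<\aleph_0$ & finitely many & $\le\lfloor k^2/4\rfloor+7k$\\
spurious components, $|X|\ge\aleph_0$ & no bound & $\le|X|$\\
$(\kappa,\lambda)$-tough subgraphs & $\kappa=\lambda=\aleph_0$ & exactly for $\kappa\le\lambda$\\
central part, for tough $U$ & contains $U$ & also tough, with ends $\Abs{U}$
\end{tabular}
\end{center}
\medskip

The bound for infinite $X$ cannot be added to Theorem~\ref{stardec}.
If $U$ is the countable class of $K_{\aleph_0,\aleph_1}$, then $U$ is tough, and in every star-decomposition with finite adhesion sets a central part containing $U$ contains all vertices. Deleting $U$ then leaves $\aleph_1$ spurious components.

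By Proposition~\ref{lower}, the bound for finite $X$ in Theorem~\ref{main} can be improved only in its linear term, which we have not optimised.
This term cannot be omitted altogether. Let $U$ consist of two opposite vertices of a $4$-cycle~$G$. Then $G-U$ has two spurious components, while in every proper subgraph containing $U$ at most one further vertex has to be deleted to separate the two vertices of~$U$.
We do not know whether the bound $k^2/4+o(k)$ can be achieved.

\end{document}
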